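# A short proof of the functional Kesten–Stigum theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mailler and Marckert proved that the normalised generation sizes of a monotone family of supercritical Galton–Watson processes converge in probability in the Skorokhod topology, under fourth-order conditions on the increments of the offspring process. We replace their tightness argument by one short second-moment estimate. It needs no condition on the increments and gives almost sure, locally uniform convergence. A truncation extends this to the $X\log X$ condition, which is necessary for the limit to have mean one.

## 1. Introduction

Let $I\subset(1,\infty)$ be an interval. Throughout, $X=(X(\lambda))_{\lambda\in I}$ is a càdlàg, non-decreasing process with values in $\{0,1,2,\dots\}$ and $\mathbb E X(\lambda)=\lambda$. This is hypothesis (HReg) of Mailler and Marckert [6]. Given independent copies $(X_{n,k})_{n\ge0,k\ge1}$ of $X$, set

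$$
Z_0(\lambda)=1,\qquad Z_{n+1}(\lambda)=\sum_{k=1}^{Z_n(\lambda)}X_{n,k}(\lambda),\qquad W_n(\lambda)=\frac{Z_n(\lambda)}{\lambda^n}.
$$

By induction, $Z_n$ is càdlàg, non-decreasing and independent of the row $(X_{n,k})_{k\ge1}$, and $\mathbb E Z_n(\lambda)=\lambda^n$.

For $\lambda_1\le\dots\le\lambda_d$ in $I$, consider the fixed point equation

$$
(U_j)_{j\le d}\ \overset{(d)}{=}\ \Big(\frac1{\lambda_j}\sum_{i=1}^{X(\lambda_j)}U^{(i)}_j\Big)_{j\le d},\tag{1}
$$

where the $U^{(i)}$ are independent copies of the vector $U$, independent of $X$.

### Previous results

For fixed $\lambda$, the martingale $W_n(\lambda)$ converges almost surely. By the Kesten–Stigum theorem [5], its limit has mean one if $\mathbb E[X(\lambda)\log^+X(\lambda)]<\infty$, and is zero otherwise.

The functional version is [6, Theorem 1.7]. It assumes a condition (HMom) on the factorial moments

$$
F_{x,y,z}=\mathbb E\big[(X(r))_x\,(X(s)-X(r))_y\,(X(t)-X(s))_z\big],\qquad r\le s\le t,
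$$

where $(u)_x=u(u-1)\cdots(u-x+1)$. The condition is that, for some $\kappa\in(1/2,1)$ and uniformly on compact subintervals of $I$,

- $F_{x,y,z}=O((t-r)^\kappa)$ if $x+y+z\le4$ and $y+z\ge1$;
- $F_{0,y,z}=O((t-r)^{2\kappa})$ if $y,z\in\{1,2\}$.

The conclusion is that $W_n$ converges in probability, in the Skorokhod topology on compact subintervals, to a process whose law is characterised by having mean one and finite-dimensional distributions that solve (1).

That proof, the only one I know of, establishes tightness by expanding a mixed fourth moment into 225 terms, which are expanded again and classified. A separate argument then upgrades weak convergence to convergence in probability. In [6, Remark 1.8], the authors conjecture almost sure convergence, possibly under further assumptions, and suggest that (HMom) is not optimal.

### The new result

**Theorem.** *Assume that*

$$
\mathbb E[X(\lambda)\log^+X(\lambda)]<\infty\quad\text{for every }\lambda\in I.\tag{KS}
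$$

**(a)** *Almost surely, $W_n$ converges uniformly on every compact subset of $I$ to a non-negative càdlàg process $W$. Moreover, $\mathbb EW(\lambda)=1$ for every $\lambda\in I$.*

**(b)** *For all $\lambda_1\le\dots\le\lambda_d$ in $I$, the law of $(W(\lambda_j))_{j\le d}$ is the unique solution of (1) with mean $(1,\dots,1)$.*

Uniform convergence implies Skorokhod convergence, and finite-dimensional distributions determine the law of a càdlàg process. The theorem therefore gives the full conclusion of [6, Theorem 1.7] and proves the conjecture. No hypothesis is lost either: the conclusion $\mathbb EW(\lambda)=1$ forces (KS), by [5]. So the theorem covers every offspring process for which the conclusion of [6] holds.

**Remark.** The proof in [6] tacitly also assumes $\mathbb EX(\lambda)^4<\infty$, since its Section 3.4.2 treats $F_{x,0,0}$, $x\le4$, as bounded. Some such assumption is needed, because (HMom) read literally does not imply (KS). To see this, toss a fair coin. On heads, let $X$ be constant in $\lambda$, equal to an integer variable $\zeta\ge0$ with $\mathbb E\zeta=2$ and $\mathbb E[\zeta\log^+\zeta]=\infty$. On tails, let $X(\lambda)=\Pi(2\lambda-2)$, with $\Pi$ a unit-rate Poisson process. Then $\mathbb EX(\lambda)=\lambda$, and

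$$
F_{x,y,z}=\tfrac12(2r-2)^x(2s-2r)^y(2t-2s)^z\qquad\text{when }y+z\ge1.
$$

Thus (HMom) holds, but $W_n(\lambda)\to0$ almost surely for each $\lambda$.

### Method

We do not estimate the oscillations of $W_n$ in $\lambda$. Instead we bound the supremum norm of $W_{n+1}-W_n$. Up to normalisation this is a centred sum of independent monotone processes, so it is controlled by finitely many random walks.

Section 2 proves (a) when the variances are finite, and Section 3 deduces (b) from (a). These two sections alone replace the whole proof in [6]. Section 4 weakens finite variance to (KS).

The only tools are the strong law of large numbers and Doob's inequalities for a martingale $(M_m)_{m\le r}$:

$$
\mathbb E\max_m M_m^2\le4\,\mathbb EM_r^2,\qquad \mathbb P\big(\max_m M_m>\delta\big)\le\mathbb EM_r/\delta\quad\text{if }M\ge0.
$$

The ingredients have classical origins. The grid argument comes from the Glivenko–Cantelli theorem. Summing supremum norms of increments over small parameter sets is the strategy of Biggins [3] for branching random walks, where analyticity plays the role that monotonicity plays here. Iterating the fixed point map is standard [4]. Truncation at a geometric level comes from the proof of the Kesten–Stigum theorem by Asmussen and Hering [1, 2], and the reverse martingale of sample means comes from Doob's proof of the strong law.

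## 2. Convergence when the variances are finite

Since $I\subset(1,\infty)$, every compact subinterval of $I$ is a finite union of intervals $[a,b]$ so short that

$$
\rho:=b^{2/3}/a<1.
$$

Also, $I$ is exhausted by a sequence of compact subintervals. It therefore suffices to prove (a) on one such $[a,b]$. Fix it, and write $\|f\|=\sup_{[a,b]}|f|$.

For a truncation level $L\in(0,\infty]$, put

$$
\Delta_n^L(\lambda)=\lambda^{-n-1}\sum_{k=1}^{Z_n(\lambda)}\Big(X_{n,k}(\lambda)\wedge L-\mathbb E[X(\lambda)\wedge L]\Big).
$$

In particular, $\Delta_n^\infty=W_{n+1}-W_n$. Finite $L$ is used only in Section 4.

**Lemma 1.** *If $\sigma^2:=\mathbb E[(X(b)\wedge L)^2]<\infty$, then $\mathbb E\|\Delta_n^L\|\le(b+4\sigma)\rho^n$.*

*Proof.* Let

$$
g(\lambda)=\mathbb E[X(\lambda)\wedge L],\qquad T_m(\lambda)=\sum_{k=1}^m\big(X_{n,k}(\lambda)\wedge L\big)-m\,g(\lambda).
$$

For $s\le t$ we have $0\le g(t)-g(s)\le\mathbb E[X(t)-X(s)]=t-s$.

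Cut $[a,b]$ into $N$ equal pieces, and let $G$ be the set of their endpoints. If $\lambda$ lies in the piece $[s,t]$, monotonicity gives

$$
T_m(s)-mb/N\le T_m(\lambda)\le T_m(t)+mb/N.
$$

Since $Z_n(\lambda)\le M:=Z_n(b)$, it follows that

$$
a^n\|\Delta_n^L\|\le\max_{m\le M}\|T_m\|\le\frac{Mb}N+\Big(\sum_{t\in G}\max_{m\le M}T_m(t)^2\Big)^{1/2}.
$$

For each $t$, the sequence $(T_m(t))_{m\ge0}$ is a centred random walk, independent of $M$, whose steps have variance at most $\sigma^2$. Doob's inequality, applied conditionally on $M$, gives

$$
\mathbb E\max_{m\le M}T_m(t)^2\le4\sigma^2\,\mathbb EM=4\sigma^2b^n.
$$

Hence, by Jensen's inequality,

$$
a^n\,\mathbb E\|\Delta_n^L\|\le\frac{b^{n+1}}N+2\sigma\sqrt{(N+1)b^n}.
$$

Take $N=\lceil b^{n/3}\rceil$. Then $N+1\le3b^{n/3}$, and the right side is at most $(b+4\sigma)b^{2n/3}$. ∎

**Proof of (a) when $\mathbb EX(b)^2<\infty$.** Lemma 1 with $L=\infty$ gives

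$$
\mathbb E\sum_{n\ge0}\|W_{n+1}-W_n\|<\infty.
$$

So, almost surely, $W_n$ converges uniformly on $[a,b]$. The limit $W$ is càdlàg, being a uniform limit of càdlàg functions. The same lemma gives the rate

$$
\mathbb E\|W-W_n\|\le\frac{b+4\sigma}{1-\rho}\,\rho^n.
$$

In particular, $\mathbb EW(\lambda)=\lim_n\mathbb EW_n(\lambda)=1$. ∎

## 3. Identification of the limit

**Proof that (a) implies (b).** Fix $\lambda_1\le\dots\le\lambda_d$, and let $\nu$ be the law of $(W(\lambda_j))_{j\le d}$. For a law $\mu$ on $\mathbb R^d$, let $\Psi\mu$ be the law of the right side of (1) when $U$ has law $\mu$. We claim that $\Psi^n\mu$ is the law of

$$
Q_n=\Big(\lambda_j^{-n}\sum_{i=1}^{Z_n(\lambda_j)}U_j^{(i)}\Big)_{j\le d},
$$

where the $U^{(i)}$ are i.i.d. with law $\mu$, independent of the branching process.

This is clear for $n=0$. Suppose it holds for $n$ and every $\mu$, and apply it to $\Psi\mu$. An i.i.d. sample from $\Psi\mu$, independent of $Z_n$, can be built from the row $(X_{n,k})_k$ and fresh i.i.d. vectors $U^{(k,l)}$ with law $\mu$. Thus $\Psi^{n+1}\mu$ is the law of

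$$
\Big(\lambda_j^{-n-1}\sum_{(k,l)\in S_j}U_j^{(k,l)}\Big)_{j\le d},\qquad S_j=\{(k,l):1\le k\le Z_n(\lambda_j),\ 1\le l\le X_{n,k}(\lambda_j)\}.
$$

The sets $S_1\subset\dots\subset S_d$ are independent of the $U^{(k,l)}$, and $|S_j|=Z_{n+1}(\lambda_j)$. Condition on these sets and number the elements of $S_1$ first, then those of $S_2\setminus S_1$, and so on. This proves the claim for $n+1$.

Now let $\mu$ have mean $(1,\dots,1)$. By the strong law, for each $\varepsilon>0$ there is an almost surely finite $C_\varepsilon$ with $|\sum_{i\le m}U_j^{(i)}-m|\le\varepsilon m+C_\varepsilon$ for all $m\ge0$ and $j\le d$. Hence

$$
|Q_{n,j}-W_n(\lambda_j)|\le\varepsilon W_n(\lambda_j)+C_\varepsilon\lambda_j^{-n}.
$$

It follows that $Q_n\to(W(\lambda_j))_{j\le d}$ almost surely, so $\Psi^n\mu\to\nu$ weakly. In particular, any fixed point of $\Psi$ with mean $(1,\dots,1)$ equals $\nu$.

Finally, $\Psi$ is weakly continuous. Indeed, given $X$, the right side of (1) is a linear function of finitely many $U^{(i)}$, and dominated convergence removes the conditioning. So $\Psi\nu=\lim_n\Psi^{n+1}\mu=\nu$. By (a), $\nu$ has mean $(1,\dots,1)$. ∎

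## 4. Convergence under the sharp condition

Lemma 1 controls the truncated offspring numbers. For the excess we use a maximal inequality that needs only first moments. We keep $[a,b]$, $\rho$ and $\|\cdot\|$ from Section 2.

**Lemma 2.** *Let $(Y_{n,k})_{n\ge0,k\ge1}$ be independent non-negative variables. Suppose those in row $n$ are identically distributed, with mean $y_n<\infty$. Let $m_n:[a,b]\to\{1,2,\dots\}$ be deterministic and non-decreasing, and put*

$$
A_n(\lambda)=\frac1{m_n(\lambda)}\sum_{k=1}^{m_n(\lambda)}Y_{n,k}.
$$

*Then, for all $p\ge0$ and $\delta>0$,*

$$
\mathbb P\Big(\Big\|\sum_{n\ge p}A_n\Big\|>\delta\Big)\le\frac1\delta\sum_{n\ge p}y_n.
$$

*Proof.* Let $\mathcal G_\lambda$ be generated by all the $A_n(\lambda)$ and all the $Y_{n,k}$ with $k>m_n(\lambda)$. These $\sigma$-fields decrease as $\lambda$ increases. Permuting the first $m_n(\lambda)$ entries of row $n$ preserves the law of the array and fixes the generators of $\mathcal G_\lambda$. Hence $\mathbb E[Y_{n,k}\mid\mathcal G_\lambda]=A_n(\lambda)$ for $k\le m_n(\lambda)$, and so

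$$
\mathbb E[A_n(s)\mid\mathcal G_\lambda]=A_n(\lambda)\qquad\text{for }s\le\lambda.
$$

Thus $\sum_{n=p}^qA_n(\lambda)$ is a non-negative martingale as $\lambda$ decreases, with mean $\sum_{n=p}^qy_n$. Its supremum is a maximum over a deterministic finite set, because $(m_p,\dots,m_q)$ takes finitely many values. Apply Doob's inequality and let $q\uparrow\infty$. ∎

**Proof of (a) under (KS).**

*Step 1: truncation.* Fix $c\in(1,1/\rho)$ and write

$$
W_{n+1}-W_n=\Delta_n+V_n,\qquad\text{where }\Delta_n:=\Delta_n^{c^n}.
$$

Lemma 1 gives $\mathbb E\|\Delta_n\|\le(b+4c^n)\rho^n$. So $\Sigma:=\sum_n\|\Delta_n\|$ has finite mean.

Since $x-x\wedge c^n=(x-c^n)^+$ is non-negative and non-decreasing in $x$,

$$
|V_n(\lambda)|\le\lambda^{-n}\sum_{k=1}^{Z_n(\lambda)}Y_{n,k},\qquad Y_{n,k}:=(X_{n,k}(b)-c^n)^++\mathbb E(X(b)-c^n)^+.\tag{2}
$$

Let $y_n=\mathbb EY_{n,1}$. For $x\ge0$ we have $\sum_{n\ge0}(x-c^n)^+\le x(1+\log^+x/\log c)$. So (KS) gives $\sum_ny_n<\infty$, and $\eta_p:=\sum_{n\ge p}y_n\to0$.

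For an integer $K\ge1$, let $A_n^K$ be the averages of Lemma 2 with $m_n(\lambda)=\lfloor K\lambda^n\rfloor$, and let $R_p^K=\sum_{n\ge p}A_n^K$. Then

$$
\mathbb P(\|R_p^K\|>\delta)\le\eta_p/\delta,\tag{3}
$$

a bound that does not depend on $K$. If $W_n(\lambda)\le K$, then $Z_n(\lambda)\le m_n(\lambda)\le K\lambda^n$. So (2) shows that

$$
W_n(\lambda)\le K\quad\Longrightarrow\quad|V_n(\lambda)|\le KA_n^K(\lambda).\tag{4}
$$

*Step 2: boundedness.* Suppose that $\|W_p\|+\Sigma\le K/2$ and $\|R_p^K\|\le1/2$. Then $\|W_n\|\le K$ for all $n\ge p$, by induction. Indeed, if this holds for the indices $p,\dots,n$, then (4) gives

$$
W_{n+1}(\lambda)\le\|W_p\|+\Sigma+KR_p^K(\lambda)\le K.
$$

Each $\|W_n\|$ is finite, being at most $Z_n(b)$. Therefore, by (3),

$$
\mathbb P\big(\sup_n\|W_n\|=\infty\big)\le\mathbb P\big(\|W_p\|+\Sigma>K/2\big)+2\eta_p.
$$

Letting $K\to\infty$ and then $p\to\infty$ shows that $\sup_n\|W_n\|<\infty$ almost surely.

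*Step 3: convergence.* The norm $\|R_p^K\|$ is non-increasing in $p$. By (3), it tends to $0$ almost surely, simultaneously for all integers $K$. For almost every outcome we may choose an integer $K\ge\sup_n\|W_n\|$, and then (4) gives

$$
\sup_{n\ge p}\|W_n-W_p\|\le\sum_{n\ge p}\|\Delta_n\|+K\|R_p^K\|\xrightarrow[p\to\infty]{}0.
$$

So $W_n$ converges uniformly on $[a,b]$ to a càdlàg limit $W$.

Finally, (2) and independence give $\mathbb E|V_n(\lambda)|\le y_n$. Hence

$$
\sum_n\mathbb E|W_{n+1}(\lambda)-W_n(\lambda)|\le\mathbb E\Sigma+\eta_0<\infty.
$$

Thus $W_n(\lambda)\to W(\lambda)$ in $L^1$, and $\mathbb EW(\lambda)=1$. This proves (a), and Section 3 gives (b). ∎
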